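# Optimal lower bounds on the resolvent at a trapping energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bony, Burq and Ramond proved that the truncated resolvent of a smooth semiclassical Schrödinger operator reaches the size $h^{-1}|\ln h|$ in every fixed neighbourhood of a trapping energy. We show that this happens within $O(h)$ of that energy, and at the energy itself as soon as some trapped trajectory lies outside the potential wells. The constant is $2/(\pi\lambda)$, where $\lambda$ is a Lyapunov exponent, and the potential need only be $C^{1,1}$. Examples show that the window, the constant and the regularity are optimal.

## 1. Introduction

Let
$$P=-h^2\Delta+V(x)$$
act on $L^2(\mathbb R^n)$, $n\ge1$. The real potential $V$ is of class $C^{1,1}$. Outside some ball it is smooth, with $|\partial^\alpha V|\lesssim\langle x\rangle^{-\sigma-|\alpha|}$ for all $\alpha$ and some $\sigma>0$. For $z>0$, $(P-z)^{-1}$ denotes the boundary value from the upper half-plane. After truncation this limit exists in norm, locally uniformly in $z$, by the limiting absorption principle.

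The Hamiltonian field $H_p$ of $p=\xi^2+V(x)$ is Lipschitz, and we write $\Phi_t$ for its flow. For $E_0>0$, let $K(E_0)$ be the compact set of points of $p^{-1}(E_0)$ with bounded trajectory. The energy $E_0$ is *trapping* if $K(E_0)\ne\emptyset$. We fix a real $\chi\in C_0^\infty(\mathbb R^n)$ equal to $1$ near the spatial projection $\pi_xK(E_0)$, and put
$$\mathcal N(z,h)=h\,\|\chi(P-z)^{-1}\chi\| .$$
For smooth $V$, this quantity is bounded near a non-trapping energy [RT1]. In the opposite case the following is known.

**Theorem 1** ([BBR]). *If $V$ is smooth and $E_0$ is trapping, then $\sup_{|z-E_0|\le\varepsilon}\mathcal N(z,h)\gtrsim|\ln h|$ for every fixed $\varepsilon>0$.*

The proof builds on an argument of Wang [Wa] and gives the constant $1/(8\Gamma)$, where $\Gamma$ is a stability constant of the flow. The order $|\ln h|$ is attained for hyperbolic trapping [ABR, NZ]. The authors of [BBR] expected that $\varepsilon$ could be replaced by $h^\delta$ with $\delta<1/2$, and observed that $\varepsilon=\mu h$ is impossible for small $\mu$. The version in [DZ, Section 7.1] also has a fixed window.

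Lower bounds at a single energy are known for particular orbits, such as a barrier top [ABR] or a one-dimensional model [Dy]. The quasimodes of Eswarathasan and Nonnenmacher [EN] give one for a closed hyperbolic orbit on a surface. Below the real axis, Dyatlov and Waters [DW] obtained polynomial lower bounds from a half-trapped trajectory at a regular energy.

Our statements involve some classical quantities. Let $\Lambda>0$ satisfy $2\|\operatorname{Hess}V\|\le\Lambda^2$ almost everywhere near $\pi_xK(E_0)$. Let $L_{\tau,r}(\rho)\ge1$ be the least $L$ such that $\Phi_\tau$ is $L$-Lipschitz on $B(\rho,r)$ and $\Phi_{-\tau}$ is $L$-Lipschitz on $B(\Phi_\tau\rho,r)$. If the trajectory of $\rho\in p^{-1}(E_0)$ is bounded in the future, we set
$$\lambda(\rho)=\inf_{\tau,r>0}\ \limsup_{N\to\infty}\frac1{N\tau}\sum_{k=0}^{N-1}\ln L_{\tau,r}(\Phi_{k\tau}\rho),\qquad \lambda_*=\inf_{K(E_0)}\lambda .$$
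Such a trajectory approaches $K(E_0)$, near which $H_p$ is locally $\Lambda$-Lipschitz for the norm $(\Lambda^2x^2/4+\xi^2)^{1/2}$. Hence $\lambda(\rho)\le\Lambda$. If $V$ is $C^2$, then $L_{\tau,r}\to\|d\Phi_\tau\|$ locally uniformly as $r\to0$. By Birkhoff's theorem, $\lambda_*$ is then at most the top Lyapunov exponent of any invariant probability measure on $K(E_0)$.

For $\rho\in K(E_0)$ we define $\mu(\rho)$ as follows.

- If the trajectory is neither periodic nor stationary, $\mu(\rho)=0$.
- If it has minimal period $T_\rho>0$, $\mu(\rho)=\pi/T_\rho$.
- If $\rho=(x_0,0)$ is an equilibrium and $V$ is $C^2$ near $x_0$, then $\mu(\rho)=\operatorname{tr}\big((\operatorname{Hess}V(x_0)/2)^{1/2}\big)$ when the Hessian is non-negative, and $\mu(\rho)=0$ otherwise.
- At any other equilibrium, $\mu(\rho)=\sqrt{n(n+2)}\,\Lambda/2$.

**Theorem 2.** *For every $\rho\in K(E_0)$ and $\mu>\mu(\rho)$,*
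$$\liminf_{h\to0}\frac1{|\ln h|}\sup_{|z-E_0|\le\mu h}\mathcal N(z,h)\ge\frac2{\pi\lambda(\rho)},$$
*with $2/0=+\infty$. In particular, at every trapping energy,*
$$\liminf_{h\to0}\frac1{|\ln h|}\ \sup_{|z-E_0|\le(n+1)\Lambda h/2}\mathcal N(z,h)\ge\frac2{\pi\lambda_*}\ge\frac2{\pi\Lambda}.\tag{1.1}$$

Outside potential wells, no window is needed. Let $K_+(E_0)$ be the set of points of $p^{-1}(E_0)$ whose trajectory is bounded in the future and unbounded in the past, and let $\lambda_+=\inf_{K_+(E_0)}\lambda$.

**Theorem 3.** *i) Assume that $\pi_xK(E_0)$ meets an unbounded connected component of $\{V\le E_0\}$. Then $K_+(E_0)\neq\emptyset$ and*
$$\liminf_{(h,z)\to(0,E_0)}\frac{\mathcal N(z,h)}{\big|\ln(h+|z-E_0|)\big|}\ge\frac2{\pi\lambda_+}\ge\frac2{\pi\Lambda}.\tag{1.2}$$

*ii) The left side of (1.2) is also positive if, for some $\rho\in K(E_0)$ and $A>0$,*
$$|\Phi_t\rho-\rho|\ge e^{-At}\quad\text{for all }t\ge1.\tag{1.3}$$

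Thus the logarithmic loss occurs at $E_0$ itself, unless all trapped trajectories lie in wells and each is stationary, periodic or super-exponentially recurrent. Part i) applies, for instance, to every trapping energy $E_0\ge\sup V$. These results are sharp in the following sense.

**Theorem 4.** *i) In every dimension there are a smooth barrier and a cutoff $\chi$ such that $\lambda_*=\lambda_+>0$ and $\mathcal N(z,h)\sim 2|\ln h|/(\pi\lambda_*)$, uniformly for $z=E_0+O(h)$.*

*ii) There are smooth potentials for which $K(E_0)$ is one equilibrium with $\mu(\rho)=n\Lambda/2$, and others for which it consists of periodic orbits with a common minimal period, such that*
$$\liminf_{h\to0}\sup_{|z-E_0|\le\mu h}\mathcal N(z,h)<\infty\quad\text{for every }\mu<\mu(\rho).$$

*iii) For the planar harmonic wells of Section 4, with $E_0$ above the bottom, $\mathcal N(E_0,h)\gtrsim|\ln h|$ if and only if (1.3) holds for some $\rho\in K(E_0)$ and $A>0$.*

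*iv) For every $\alpha\in(0,1)$ there is a compactly supported $V\in C^{1,\alpha}(\mathbb R)$, smooth outside $0$, with an equilibrium of energy $E_0>0$, such that $\mathcal N(z,h)=O(1)$ uniformly for $z$ near $E_0$.*

We do not know a necessary and sufficient condition for the pointwise bound in a general well. We also do not claim that $\mu(\rho)$ is optimal at an equilibrium where $V$ is not $C^2$.

Several ideas come from earlier work. Launching a beam from the middle of a long trajectory, and using escape to prevent overlaps, is the method of [DW]. Time averaging with an optimized profile appears in [VS, EN]. Lemma 5 is a variant of the Lipschitz Egorov theorems of [GP, CH], and Lemma 7 follows the argument of [Bu].

## 2. Proof of Theorem 2

Below, $\eta>0$ is an exponent independent of $h,z,t$ that may decrease from line to line. All times are $O(|\ln h|)$, so their powers are absorbed in $O(h^\eta)$.

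Let $g(v)=\pi^{-n/4}e^{-v^2/2}$. For $\rho=(x,\xi)$, put
$$\phi_\rho(y)=h^{-n/4}e^{i\xi\cdot(y-x)/h}g\Big(\frac{y-x}{\sqrt h}\Big),\qquad \mathcal Tu(\rho)=(2\pi h)^{-n/2}\langle u,\phi_\rho\rangle .$$
Then $\mathcal T:L^2(\mathbb R^n)\to L^2(\mathbb R^{2n})$ is an isometry. A direct computation gives
$$P\phi_\rho=ihH_p\phi_\rho+(V(x)-\xi^2)\phi_\rho+h\psi_\rho .\tag{2.1}$$
Here $H_p$ acts on $\rho$, and $\psi_\rho$ is defined like $\phi_\rho$ with $g$ replaced by $(-\Delta+W_x)g$, where
$$W_x(v)=h^{-1}\big(V(x+\sqrt hv)-V(x)-\sqrt h\,\nabla V(x)\cdot v\big).$$
The derivatives of $W_x$ of order at most $2$ are $O(\langle v\rangle^2)$.

**Lemma 5.** *Let $|t|\le\tau$ and $r\ge\sqrt h$, and let $a:\mathbb R^{2n}\to[0,1]$ be $1/r$-Lipschitz. Then*
$$\Big|\int a\,|\mathcal Te^{-itP/h}u|^2-\int(a\circ\Phi_t)\,|\mathcal Tu|^2\Big|\le C_\tau\Big(\frac{\sqrt h}r\Big)^{1/(n+1)}\|u\|^2 .$$

*Proof.* Put $\kappa=(\sqrt h/r)^{1/(2n+2)}$ and mollify $V$ with an even kernel at scale $\kappa\sqrt h$. This changes $V$ by $O(\kappa^2h)$ and $\nabla V$ by $O(\kappa\sqrt h)$. The propagator and $a\circ\Phi_t$ therefore change by $O(\kappa^2)$. So we may assume that $V$ is smooth, with $\partial^\alpha W_x=O(\kappa^{2-|\alpha|})$ for $|\alpha|\ge2$, and that $u$ is a Schwartz function.

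Define $\mathcal S$ like $\mathcal T$, with $\psi_\rho$ in place of $\phi_\rho$, and let $\mathcal A=\mathcal S\mathcal T^*$ and $\Pi=\mathcal T\mathcal T^*$. After $2n+2$ integrations by parts, the kernel of $\mathcal A$ is bounded by
$$C\kappa^{-2n}h^{-n}\big\langle|\rho-\rho'|/\sqrt h\big\rangle^{-2n-2}.$$
The kernel of $\Pi$ obeys the same bound without the factor $\kappa^{-2n}$. Let $a_s=a\circ\Phi_{t-s}$ for $s$ between $0$ and $t$. Schur's test gives
$$\|[a_s,\mathcal A]\|+\|\mathcal A\|\,\|[\Pi,a_s]\|\lesssim\kappa^{-2n}\sqrt h/r=\kappa^2 .$$

By (2.1), $\mathcal TP=(-ihH_p+V-\xi^2)\mathcal T+h\mathcal S$. Hence $\mathcal T^*\mathcal S$ is self-adjoint, so that $\Pi\mathcal A=\mathcal A^*\Pi$. Moreover, $U(s)=\mathcal Te^{-isP/h}u$ satisfies
$$\frac d{ds}\int a_s|U|^2=2\operatorname{Im}\langle a_s\mathcal AU,U\rangle .$$
Since $\Pi U=U$ and
$$\Pi(a_s\mathcal A-\mathcal A^*a_s)\Pi=\Pi[a_s,\mathcal A]\Pi+\mathcal A^*[\Pi,a_s]\Pi,$$
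this derivative is $O(\kappa^2)\|u\|^2$. ∎

We say that a bounded family $u$ is *carried by* $X\subset\mathbb R^{2n}$ if $\|\mathcal Tu\|_{L^2(X^c)}=O(h^\eta)$. Two families carried by disjoint sets have scalar product $O(h^\eta)$. Also, $u=O(h^\eta)$ in $L^2$ on any set at a fixed positive distance from $\pi_xX$, because $\int|\mathcal Tu|^2d\xi$ is the convolution of $|u|^2$ with a Gaussian of width $\sqrt h$.

**Proposition 6.** *Let $\gamma(t)=\Phi_t\rho$ be a non-stationary trajectory of energy $E_0$, bounded in the future. Fix $\lambda'>\lambda(\rho)$, $\varepsilon\in(0,1/4)$ and $t_0>0$, and put*
$$\tilde h=h+|z-E_0|,\qquad T=(1-4\varepsilon)|\ln\tilde h|/\lambda' .$$
*For every small fixed $\delta>0$, and $\tilde h$ small, there is $b\in H^2$ with $\|b\|=O(1)$ such that $b_t=e^{-it(P-z)/h}b$ has the following properties.*

*a) For $-t_0\le t\le T+t_0$, $b_t$ is carried by the $C\tilde h^\varepsilon$-neighbourhood of $\gamma([t-\delta/2,t+\delta/2])$.*

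*b) The function $m(t)=\langle b_t,b_0\rangle$ satisfies $\int_{-2\delta}^{2\delta}m=1$ and $\int_{-2\delta}^{2\delta}|m|\le C_0$, with $C_0$ independent of $\delta$.*

*Proof. Step 1: the classical trajectory.* Let $L_k=L_{\tau,r}(\gamma(k\tau))$ and $N=\lfloor T/\tau\rfloor$. By definition of $\lambda(\rho)$, we can fix $\tau,r$ so that $\prod_{k<N}L_k\le\tilde h^{-1+4\varepsilon}$ for small $\tilde h$. The $L_k$ are bounded, so there is $j\le N$ with
$$\prod_{k<j}L_k\lesssim\tilde h^{-1/2+2\varepsilon},\qquad\prod_{j\le k<N}L_k\lesssim\tilde h^{-1/2+2\varepsilon}.\tag{2.2}$$

Since $dp(\rho)\ne0$, there is a trajectory $\tilde\gamma$ of energy $z$ with $|\tilde\gamma(0)-\rho|\lesssim\tilde h$. By induction, $|\tilde\gamma(k\tau)-\gamma(k\tau)|\lesssim\tilde h^{4\varepsilon}$ for $k\le N$. The same bound follows at all times in $[-t_0-1,T+t_0+1]$.

The Lipschitz bound on $\Phi_{-\tau}$ gives $|\tilde\gamma'(k\tau)|\le L_k|\tilde\gamma'((k+1)\tau)|$. By (2.2), the speed $d=|\tilde\gamma'(j\tau)|$ is $\gtrsim h^{1/2-2\varepsilon}$. Thus $\nu=\sqrt h/d\to0$.

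*Step 2: a short beam.* For $|t|\le3\delta$, write $\rho_t=(x(t),\xi(t))=\tilde\gamma(j\tau+t)$ and $S(t)=\int_0^t2\xi^2$. For $f\in C_0^\infty((-3\delta,3\delta))$, set
$$I(f)=(2\sqrt\pi\,\nu)^{-1/2}\int f(t)e^{iS(t)/h}\phi_{\rho_t}\,dt,$$
and define $I_1(f)$ likewise with $\psi_{\rho_t}$. By (2.1),
$$(P-z)I(f)=-ihI(f')+hI_1(f).\tag{2.3}$$

The velocity $\dot\rho_t$ is $O(d)$-Lipschitz in $t$, so $|\rho_t-\rho_s|=(1+O(\delta))\,d\,|t-s|$. Two integrations by parts give $|\langle\psi_{\rho_t},\psi_{\rho_s}\rangle|\lesssim\langle(t-s)/\nu\rangle^{-2}$. By Schur's test, $\|I_1(f)\|\le C\|f\|$, with $C$ independent of $\delta$.

The scalar product of $e^{iS(t)/h}\phi_{\rho_t}$ and $e^{iS(s)/h}\phi_{\rho_s}$ has modulus $e^{-|\rho_t-\rho_s|^2/4h}$ and argument
$$\frac1h\int_s^t\Big(\xi(t')-\frac{\xi(t)+\xi(s)}2\Big)\cdot\dot x(t')\,dt'=O\big(|t-s|^3/\nu^2\big).$$
As $\nu\to0$, we obtain, uniformly for $f,f_1$ bounded in $C^1$,
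$$\langle I(f),I(f_1)\rangle=\langle f,f_1\rangle+O(\delta)\|f\|\|f_1\|+o(1).$$

Now take $f=\delta^{-1/2}f_0(\cdot/\delta)$, with $f_0\in C_0^\infty((-1/2,1/2))$ real and $\int f_0=1$. By (2.3) and Duhamel's formula,
$$\|e^{-it(P-z)/h}I(f)-I(f(\cdot-t))\|\le C|t|\quad\text{for }|t|\le2\delta .$$
For these $t$, therefore,
$$\langle e^{-it(P-z)/h}I(f),I(f)\rangle=\langle f(\cdot-t),f\rangle+O(\delta)+o(1).$$
The integral of the left side over $[-2\delta,2\delta]$ is real and equals $\delta+O(\delta^2)+o(1)$. The integral of its modulus is $O(\delta)$. We define $b$ by taking $b_{j\tau}$ to be the positive multiple of $I(f)$ for which b) holds.

*Step 3: propagation.* Set $r_j=h^{1/2-\varepsilon}$, then $r_{k+1}=L_kr_k$ for $j\le k<N$ and $r_k=L_kr_{k+1}$ for $0\le k<j$. By (2.2), $h^{1/2-\varepsilon}\le r_k\lesssim h^\varepsilon$. Put
$$\Sigma_k=\tilde\gamma([k\tau-\delta/2,k\tau+\delta/2]),\qquad a_k=\big(1-\operatorname{dist}(\cdot,\Sigma_k)/r_k\big)_+ .$$
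For $\delta$ and $\tilde h$ small, $\operatorname{supp}a_k\subset B(\gamma(k\tau),r)$. Hence
$$a_{k+1}\circ\Phi_\tau\ge a_k\quad(k\ge j),\qquad a_k\circ\Phi_{-\tau}\ge a_{k+1}\quad(k<j).$$

Outside the $h^{(1-\varepsilon)/2}$-neighbourhood of $\Sigma_j$, $\mathcal Tb_{j\tau}$ is $O(h^\infty)$ in $L^2$. Thus $\int(1-a_j)|\mathcal Tb_{j\tau}|^2=O(h^{\varepsilon/2})$. Applying Lemma 5 at most $N$ times, forwards or backwards from $j$, we get
$$\int(1-a_k)|\mathcal Tb_{k\tau}|^2=O(h^\eta),\qquad0\le k\le N.$$
One more application, to $a_k\circ\Phi_{-s}$ with $|s|\le\tau+t_0$, proves a). ∎

For compactly supported $F$, put $\mathcal BF=\int F(t)b_t\,dt$. Then
$$(P-z)\mathcal BF=-ih\,\mathcal BF'\qquad\text{if }F\in H^1(\mathbb R).\tag{2.4}$$
Suppose that $m(t)=O(h^\eta)$ for $2\delta\le t\le\ell$, and that $F,G$ are supported in one interval of length $\ell\lesssim|\ln h|$. Since $\langle\mathcal BF,\mathcal BG\rangle=\iint F(s+t)\overline{G(s)}m(t)\,ds\,dt$, property b) gives
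$$\big|\langle\mathcal BF,\mathcal BG\rangle-\langle F,G\rangle\big|\le\Big(C_0\sup_{|t|\le2\delta}\|F(\cdot+t)-F\|+O(h^\eta)\|F\|\Big)\|G\|.\tag{2.5}$$

We turn to the theorem. Take $z=E_0$ in the above, and let $Q=(P-E_0)/h$. We first find $\mu'<\mu$ and a normalized $u$ such that
$$\|Qu\|\le\mu',\qquad\sup_{0\le t\le T}\|(1-\chi)e^{-itQ}u\|=o(1).\tag{2.6}$$

If $\rho$ is not an equilibrium, choose $\ell$ with $\pi/\mu<\ell<T_\rho$, where $T_\rho=\infty$ for a non-periodic trajectory. Take $t_0=\ell$ and $2\delta<T_\rho-\ell$. For $2\delta\le t\le\ell$, the sets carrying $b_0$ and $b_t$ are disjoint, so (2.5) applies. For $F=\mathbf 1_{[0,\ell]}\sin(\pi t/\ell)$, (2.4) and (2.5) give
$$\|Q\mathcal BF\|/\|\mathcal BF\|=\pi/\ell+O(\sqrt\delta)+o(1),\qquad\|\mathcal BF\|\gtrsim1 .$$
With $\delta$ small, $u=\mathcal BF/\|\mathcal BF\|$ satisfies (2.6) by a).

If $\rho=(x_0,0)$ is an equilibrium, Step 3 applies with $\Sigma_k=\{\rho\}$ and $b_{j\tau}=h^{-n/4}g_1((y-x_0)/\sqrt h)$, for any fixed normalized Schwartz function $g_1$. We take $u=b_0$, so that $\|Qu\|=\|(-\Delta+W_{x_0})g_1\|$.

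- When $V$ is $C^2$ near $x_0$, this tends to $\|Q_0g_1\|$, where $Q_0=-\Delta+\frac12\operatorname{Hess}V(x_0)v\cdot v$. The distance from $0$ to the spectrum of $Q_0$ is $\mu(\rho)$, so we can choose $g_1$ with $\|Q_0g_1\|<\mu$.
- Otherwise, take $g_1$ proportional to $e^{-\Lambda v^2/4}$. Then $\|Qu\|\le\|\Delta g_1\|+\frac{\Lambda^2}4\|v^2g_1\|+o(1)=\mu(\rho)+o(1)$.

This proves (2.6).

Choose $\varphi\in C_0^\infty((-\mu,\mu))$ equal to $1$ near $[-\mu',\mu']$. By Chebyshev's inequality, $\|\varphi(Q)u\|\gtrsim1$. Put $u(t)=e^{-itQ}\varphi(Q)u/\|\varphi(Q)u\|$. Since $\hat\varphi\in L^1$, (2.6) gives $\|(1-\chi)u(Ts)\|\to0$ for each $s\in(0,1)$.

Let $F,G$ be Schwartz functions with compactly supported Fourier transforms, and consider
$$\mathcal I=\iint_{s<t}F(s/T)\overline{G(t/T)}\,\big\langle\chi e^{-i(t-s)Q}\chi u(s),u(t)\big\rangle\,ds\,dt .$$
For small $h$, the transform $\int e^{is\omega}F(s/T)u(s)\,ds$ is supported in $|\omega|\le\mu$, and likewise for $G$. Insert $e^{-\kappa(t-s)}$ in $\mathcal I$, apply Plancherel's formula, and let $\kappa\to0$. Since
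$$\int_0^\infty e^{it(\omega+i\kappa)}e^{-itQ}\,dt=-ih\big(P-E_0-h\omega-ih\kappa\big)^{-1},$$
we obtain
$$|\mathcal I|\le T\,\|F\|\,\|G\|\sup_{|z-E_0|\le\mu h}\mathcal N(z,h).$$

On the other hand, the scalar product in $\mathcal I$ is bounded, and it tends to $1$ at $(Ts,Tt)$ when $s,t\in(0,1)$. Thus
$$\liminf_{h\to0}T^{-2}|\mathcal I|\ge\Big|\iint_{0<s<t<1}F(s)\overline{G(t)}\Big|-\|\chi\|_\infty^2\iint_{\mathbb R^2\setminus[0,1]^2}|F(s)G(t)| .$$
Let $F$ and $G$ tend in $L^1\cap L^2$ to $\mathbf 1_{[0,1]}\cos(\pi s/2)$ and $\mathbf 1_{[0,1]}\sin(\pi t/2)$. The right side tends to $1/\pi$, and $\|F\|\|G\|$ tends to $1/2$. Hence $\liminf T^{-1}\sup\mathcal N\ge2/\pi$. Letting $\varepsilon\to0$ and $\lambda'\to\lambda(\rho)$ proves the first assertion.

For (1.1), it suffices to check that $\mu(\rho)<(n+1)\Lambda/2$ in all cases. This is clear except for periodic orbits. On these $|\dddot x|\le\Lambda^2|\dot x|$, so Wirtinger's inequality gives Yorke's bound $2\pi/T_\rho\le\Lambda$ [Yo]. ∎

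## 3. Proof of Theorem 3

Let $\mathcal Z_R=\{|x|>R,\ x\cdot\xi<-|x||\xi|/2\}$ be the incoming region. A trajectory of energy $E_0$ that is unbounded in the past lies in $\mathcal Z_R$ for all large negative times.

We use two known facts about a *smooth* long-range operator $P_1$ for which $E_0$ is non-trapping; see [RT1], [RT2] and [Ro, Section 6]. For $\theta\in C_0^\infty(\mathbb R^n)$, uniformly for $z$ near $E_0$,
$$\|\theta(P_1-z)^{-1}\theta\|=O(h^{-1}),\qquad\|\operatorname{Op}_h(a)(P_1-z)^{-1}\theta\|=O(h^\infty).\tag{3.1}$$
The second estimate holds for $a\in C_0^\infty(\mathcal Z_R)$, with $R$ large depending on $\operatorname{supp}\theta$.

**Lemma 7.** *Let $f\in L^2$ be supported in a fixed ball, $w=(P-z)^{-1}f$ and $M=\|\chi w\|+\|f\|/h$. There is $R$ such that, for $\theta\in C_0^\infty(\mathbb R^n)$, $a\in C_0^\infty(\mathcal Z_R)$ and $\tilde h$ small,*
$$\|\theta w\|_{H^1_h}\lesssim M,\qquad\|\operatorname{Op}_h(a)\theta w\|=O(h^\infty)M .$$

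*Proof.* Cut off $V$ in a large ball to get a smooth potential $V_1$, equal to $V$ near infinity, with $|V_1|+|x\cdot\nabla V_1|\le E_0/10$. The corresponding operator $P_1$ is non-trapping at $E_0$. Let $\theta_0\in C_0^\infty(B(0,R_0))$ equal $1$ near the supports of $V-V_1$ and $f$. Then
$$(1-\theta_0)w=-(P_1-z)^{-1}[P,\theta_0]w .$$
By (3.1) and local elliptic estimates, the lemma holds with $M'=\|w\|_{L^2(B(0,R_0))}+\|f\|/h$ in place of $M$. It remains to prove that $M'\lesssim M$.

If this fails, there is a sequence with $\tilde h\to0$, $M'=1$ and $M\to0$. Then $w$ is bounded in $H^1_{h,\mathrm{loc}}$ and has a non-zero semiclassical measure. Since $f=o(h)$, this measure is supported in $p^{-1}(E_0)$ and annihilated by $H_p$. As $H_p$ is Lipschitz, it is invariant under the flow. It vanishes on $\mathcal Z_R$ and over $\{\chi\neq0\}$. But every backward trajectory of energy $E_0$ either enters $\mathcal Z_R$ or approaches $K(E_0)$. So the measure is zero, a contradiction. ∎

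We now prove i). Over an unbounded component of $\{V\le E_0\}$, the energy surface is connected and unbounded if $n\ge2$. If $n=1$, it is the union of two unbounded connected graphs. In both cases the hypothesis shows that the compact set $K(E_0)$ is not open in $p^{-1}(E_0)$.

So there are points $\rho_k\in p^{-1}(E_0)\setminus K(E_0)$ converging to a point of $K(E_0)$. By time reversal, we may assume that their trajectories are unbounded in the past. Take a ball containing $\pi_xK(E_0)$ in its interior, and let $t_k$ be the last negative time at which the trajectory of $\rho_k$ meets its boundary. Then $t_k\to-\infty$. Any limit point of $\Phi_{t_k}\rho_k$ is bounded in the future and is not in $K(E_0)$. Thus $K_+(E_0)\ne\emptyset$.

Fix $\rho\in K_+(E_0)$, with trajectory $\gamma$. Take $R$ from Lemma 7, for sources supported in $\operatorname{supp}\chi$. Choose:

- $t_0>1$ such that $\gamma([-t_0-1,-t_0+2])\subset\mathcal Z_R$;
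- $t_1>0$ such that $\chi=1$ near the closure of $\pi_x\gamma([t_1-1,\infty))$;
- $\theta\in C_0^\infty$ equal to $1$ near $\operatorname{supp}\chi$ and near the closure of $\pi_x\gamma([-t_0-1,\infty))$.

Apply Proposition 6 with a fixed small $\delta$. The curve $\gamma$ is injective, and its forward limit set lies in $K(E_0)$, which $\gamma$ does not meet. So $\gamma([-t_0-\delta/2,-t_0+\delta/2])$ is at positive distance from $\gamma([-t_0+3\delta/2,\infty))$. It follows that $m(t)=\langle b_{t-t_0},b_{-t_0}\rangle=O(h^\eta)$ for $2\delta\le t\le T+t_0$. Hence (2.5) holds with $\ell=T+t_0$.

Put
$$F=\mathbf 1_{[t_1,T]}\cos\frac{\pi t}{2T},\qquad G=\mathbf 1_{[t_1,T]}\sin\frac{\pi t}{2T}.$$
Let $H\in H^1(\mathbb R)$ be the compactly supported function with
$$H'=-G+\Big(\int G\Big)\mathbf 1_{[-t_0,-t_0+1]} .$$
Then $H=2TF/\pi$ on $[t_1,T]$.

Set $f=\chi\mathcal BF$ and $w=(P-z)^{-1}f$. We have $h\|\chi w\|\le\mathcal N\|\mathcal BF\|$ and $hM\lesssim(1+\mathcal N)\sqrt T$. Pairing $(P-z)\theta w=f+[P,\theta]w$ with $\mathcal BH$ and using (2.4), we find
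$$\langle f,\mathcal BH\rangle=ih\langle\theta w,\mathcal BH'\rangle-\langle[P,\theta]w,\mathcal BH\rangle .$$

By a) and Lemma 7, the last term is $O(h^\eta)hM$. We may also replace $f$ by $\mathcal BF$, with error $O(h^\eta)$, and $\langle\theta w,\mathcal BG\rangle$ by $\langle\chi w,\mathcal BG\rangle$, with error $O(h^\eta)M$.

For $t\in[-t_0,-t_0+1]$, we have $b_t=\mathcal T^*a\mathcal Tb_t+O(h^\eta)$ with a fixed real $a\in C_0^\infty(\mathcal Z_R)$. The operator $\mathcal T^*a\mathcal T$ is pseudodifferential and microsupported in $\operatorname{supp}a$. So Lemma 7 gives $\langle\theta w,b_t\rangle=O(h^\eta)M$ for these $t$. Altogether,
$$|\langle\mathcal BF,\mathcal BH\rangle|\le\mathcal N\,\|\mathcal BF\|\,\|\mathcal BG\|+O(h^\eta)(1+\mathcal N).\tag{3.2}$$

By (2.5), the left side is $(1+o(1))T^2/\pi$, while $\|\mathcal BF\|^2$ and $\|\mathcal BG\|^2$ are $(1+o(1))T/2$. Hence $\mathcal N\ge(2/\pi-o(1))T$. We obtain (1.2) by letting $\varepsilon\to0$ and $\lambda'\to\lambda(\rho)$, and taking the infimum over $\rho$.

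For ii), let $\gamma$ be the trajectory in (1.3), and put $T'=\min(T,\varepsilon|\ln\tilde h|/2A)$. For $2\delta\le t\le T'$, $|s'|\le\delta/2$ and $|s-t|\le\delta/2$,
$$|\gamma(s)-\gamma(s')|\gtrsim|\gamma(s-s')-\rho|\gtrsim\tilde h^{\varepsilon/2}.$$
When $s-s'\le1$, this follows by compactness, since $\gamma$ is not periodic. Thus (2.5) holds with $\ell=T'$. Take $F=H=\mathbf 1_{[0,T']}\sin(\pi t/T')$ and $G=-H'$. The proof of (3.2) applies, with no incoming term, and gives $\mathcal N\ge(1/\pi-o(1))T'$. ∎

## 4. Proof of Theorem 4

**The barrier.** Let $0<\lambda_1\le\dots\le\lambda_n$ and $V=V_0(\sum\lambda_j^2x_j^2)$. Here $V_0$ is smooth, non-increasing and compactly supported on $[0,\infty)$, with $V_0(s)=E_0-s/4$ near $0$. At energy $E_0$,
$$\tfrac14\tfrac{d^2}{dt^2}|x|^2=2\xi^2-x\cdot\nabla V\ge2(E_0-V).$$
Hence $K(E_0)=\{(0,0)\}$ and $\lambda_*=\lambda_+=\lambda_n$. In view of Theorem 3, it is enough to prove
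$$\limsup_{(h,z)\to(0,E_0)}\mathcal N(z,h)/|\ln h|\le2/(\pi\lambda_n).\tag{4.1}$$

Let $\theta$ equal $1$ on $B(0,r_1)$ and be supported where $V$ is quadratic. Put $X_j=\xi_j+\lambda_jx_j/2$ and $c=\lambda_1r_1/8$. Choose $0\le\chi\le1$ supported in $B(0,r_1)$, so close to $0$ that $|X|<c/2$ on $p^{-1}(E_0)$ over $\operatorname{supp}\chi$.

A metaplectic transformation turns the $X_j$ into multiplication operators, and $\xi_j-\lambda_jx_j/2$ into $\lambda_jhD_{X_j}$. It turns the quadratic model of $P-E_0$ into $-ih\sum\lambda_j(X_j\partial_{X_j}+1/2)$. We work in this representation and put $D=\{|X|\le c\}$.

Let $\|f\|=1$ with $\operatorname{supp}f\subset\operatorname{supp}\chi$. Take $w,M$ as in Lemma 7, and $u=\theta w$. By ellipticity,
$$\|\chi w\|\le\|\mathbf 1_Du\|+o(M).$$
On $\{|x|\ge r_1,\ |X|\le2c\}$ we have $x\cdot\xi<0$. By convexity of $|x|^2$, the backward trajectories of energy $E_0$ from this set escape without meeting $\operatorname{supp}f$. Lemma 7, ellipticity and propagation of singularities then give $\mathbf 1_D[P,\theta]w=O(h^\infty)M$. Hence
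$$\|\mathbf 1_D(P-z)u\|\le1+O(h^\infty)M .$$

Use the coordinates $X_j=e^{\lambda_js}Y_j$ with $Y_n=\pm1$, and absorb the square root of the Jacobian into the functions. The model operator becomes $hD_s$. Let $k(s)$ and $\tilde k(s)$ be the $L^2(dY)$ norms of $\mathbf 1_Du$ and $\mathbf 1_D(P-z)u$ on the slice $s$. They vanish for $s>s_0=\lambda_n^{-1}\ln c$. Since $D$ is stable under decreasing $s$,
$$k(s)\le k(s')+h^{-1}\int_{s'}^s\tilde k,\qquad s'<s .$$

We also have $\|u\|+\|hD_{X_n}u\|\lesssim M$. Sobolev's inequality in $X_n$ gives $\int_{-\infty}^sk^2\lesssim e^{\lambda_ns}M^2/h$. For any $\varepsilon>0$, there is therefore $s_1=-(1+\varepsilon)|\ln h|/\lambda_n+O(1)$ with
$$k(s_1)^2+\int_{-\infty}^{s_1}k^2\lesssim h^\varepsilon M^2 .$$
The Volterra operator on $L^2(s_1,s_0)$ has norm $2(s_0-s_1)/\pi$. So
$$\|\chi w\|\le\frac{2(s_0-s_1)}{\pi h}+o(M).$$
As $M=\|\chi w\|+1/h$, this proves (4.1), and hence i).

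**Harmonic wells.** Let $0<E_1\le E_0$, $\omega_j>0$ and $V=V_0(\sum\omega_j^2x_j^2)$, with $V_0$ smooth and compactly supported on $[0,\infty)$. We take $V_0(s)=E_1+s/4$ on an initial interval at whose end $V_0>E_0$. After that, $V_0$ stays above $E_0$ until it becomes non-increasing, and it crosses $E_0$ with negative slope.

Outside the well, $x\cdot\xi$ is strictly increasing at energy $E_0$. So $K(E_0)$ is the energy surface of the oscillator $P_0=-h^2\Delta+E_1+\frac14\sum\omega_j^2x_j^2$, whose eigenvalues are $E_1+h\sum\omega_j(k_j+1/2)$, $k_j\in\mathbb N$.

Let $\theta=1$ near $\pi_xK(E_0)$ be supported where $V$ is quadratic, and apply Lemma 7 with $\theta$ in place of $\chi$. Since $V>E_0$ on $\operatorname{supp}\nabla\theta$, ellipticity gives
$$\|(P_0-z)\theta w\|\lesssim\|f\|+h^2\|\theta w\| .$$
Consequently, for $z$ near $E_0$ with $\operatorname{dist}(z,\operatorname{sp}P_0)\ge h^{3/2}$,
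$$\mathcal N(z,h)\lesssim1+\frac h{\operatorname{dist}(z,\operatorname{sp}P_0)} .\tag{4.2}$$

Take all the $\omega_j$ equal to $\Lambda$. If $E_1=E_0$, the spectrum starts at $E_0+n\Lambda h/2$. If $E_1<E_0$, all trapped orbits have minimal period $2\pi/\Lambda$. The eigenvalues are then spaced by $\Lambda h=2\mu(\rho)h$, and $E_0$ is the midpoint of a gap along a sequence $h\to0$. In both cases (4.2) gives ii).

For iii), let $n=2$, $E_1<E_0$ and $(\omega_1,\omega_2)=(1,\vartheta)$. Suppose first that, for some $k$, $\operatorname{dist}(q\vartheta,\mathbb Z)>e^{-kq}$ for all integers $q\ge1$. A trajectory exciting both oscillators satisfies
$$|\Phi_t\rho-\rho|\gtrsim\operatorname{dist}(t,2\pi\mathbb Z)+\operatorname{dist}(\vartheta t,2\pi\mathbb Z).$$
So (1.3) holds, and $\mathcal N(E_0,h)\gtrsim|\ln h|$ by Theorem 3.

Otherwise, for every $k$ there is $q\ge1$ with $\operatorname{dist}(q\vartheta,\mathbb Z)\le e^{-kq}$. For $h\in[e^{-kq/2},2e^{-kq/2}]$, the eigenvalues below $2E_0$ are within $O(h^2/q)$ of
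$$E_1+h\big((1+\vartheta)/2+q^{-1}\mathbb Z\big).$$
For large $k$, we can choose $h$ in this range so that $E_0$ is the midpoint of a gap of this lattice. Then (4.2) gives $\mathcal N(E_0,h)\lesssim q\lesssim|\ln h|/k$. The pointwise bound thus fails, and by Theorem 3 so does (1.3). This proves iii).

**A Hölder barrier.** Let $n=1$ and $E_0=2$. Take $V$ even, compactly supported and smooth outside $0$, with $V=2-|x|^{1+\alpha}$ on $[-1,1]$ and $V\le1$ elsewhere. Choose $R>1$ so that $(-R,R)$ contains the supports of $V$ and $\chi$.

If iv) fails, there is a sequence of outgoing solutions of $(P-z)w=f$ with
$$h\to0,\quad\zeta=z-E_0\to0,\quad\operatorname{supp}f\subset\operatorname{supp}\chi,\quad\|f\|=o(h),\quad\|w\|_{L^2(-R,R)}=1 .$$
Put $q=z-V$ and $\mathcal E=|hw'|^2+q|w|^2$, so that $\mathcal E'=q'|w|^2-2\operatorname{Re}(f\bar w')$. The outgoing condition gives
$$h\sqrt z\,\big(|w(R)|^2+|w(-R)|^2\big)=|\operatorname{Im}\langle f,w\rangle|=o(h).$$
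By Gronwall's lemma, $\mathcal E=o(1)$ uniformly on $1\le|x|\le R$.

Let $r=C_1(h^{2/(3+\alpha)}+|\zeta|^{1/(1+\alpha)})$, with $C_1$ a large constant. On $[r,1]$, put $a=x^{-\alpha}$ and
$$J=a\mathcal E-h^2a'\operatorname{Re}(w'\bar w)+\tfrac12h^2a''|w|^2 .$$
Then
$$J'=\big(2a'q+aq'+\tfrac12h^2a'''\big)|w|^2-2a\operatorname{Re}(f\bar w')+a'\operatorname{Re}(f\bar w).$$
For $C_1$ large, $J\asymp x^{-\alpha}|hw'|^2+x|w|^2$ and
$$J'\ge\tfrac{1-\alpha}2|w|^2-Ch^{-1}|f|\,x^{-\alpha/2}\sqrt J .$$
Since $x^{-\alpha/2}\in L^2(0,1)$ and $J(1)=o(1)$, integration gives $\sup J+\int_r^1|w|^2=o(1)$. The same holds on $[-1,-r]$.

On $[-r,r]$, we integrate the identity
$$\big(x\mathcal E+h^2\operatorname{Re}(w'\bar w)\big)'=2|hw'|^2+(1+\alpha)|x|^{1+\alpha}|w|^2-\operatorname{Re}\big(f(2x\bar w'+\bar w)\big).$$
The boundary terms are $o(r^{1+\alpha})$, because $J(\pm r)=o(1)$ and $h\le r^{(3+\alpha)/2}$. The source term contributes $o(r)\|hw'\|_{L^2(-r,r)}+o(h)$. Hence
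$$\int_{-r}^r\big(|hw'|^2+|x|^{1+\alpha}|w|^2\big)=o(r^{1+\alpha}).$$

Multiplying the equation by $\bar w$ now gives $\zeta\int_{-r}^r|w|^2=o(r^{1+\alpha})$. Poincaré's inequality, with $r|w(r)|^2=o(1)$, gives $\int_{-r}^r|w|^2=o(1+r^{3+\alpha}/h^2)$. By definition of $r$, either $|\zeta|\gtrsim r^{1+\alpha}$ or $h^2\gtrsim r^{3+\alpha}$. In both cases $\int_{-r}^r|w|^2=o(1)$. Thus $\|w\|_{L^2(-R,R)}\to0$, a contradiction. ∎
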